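\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ul}{\underline{\lambda}}

\begin{document}

\title[Algebraicity of the meromorphic modular forms $f_{k,D}$]
{Algebraicity of the meromorphic modular forms $f_{k,D}$ from one Hecke operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11, 11F25, 11F30}
\keywords{Meromorphic modular forms, Hecke operators, CM points}

\begin{abstract}
Bengoechea proved that the sum of the $(-k)$-th powers of the positive definite
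integral quadratic polynomials of a given discriminant has computable algebraic
Fourier coefficients, up to a cusp form. We give an elementary proof. The
principal part of the sum at a pole spans an eigenspace of a Hecke operator, so
it is the unique solution of a linear system with algebraic coefficients. No
periods, non-holomorphic derivatives or forms of half-integral weight are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq2$ be an integer and $\Gamma=\mathrm{SL}(2,\Z)$. Summing
$(az^2+bz+c)^{-k}$ over the integral quadratic forms $[a,b,c]$ of a fixed
positive discriminant gives a cusp form of weight $2k$ for $\Gamma$. These cusp
forms were introduced by Zagier \cite{Z75}, and they make up the kernel of the
Shimura and Shintani lifts \cite{KZ}. Bengoechea \cite{Be} studied the same sums
for a discriminant $D<0$:
\[
f_{k,D,\A}(z)=\pi^{-k}\sum_{[a,b,c]\in\A}\frac{1}{(az^2+bz+c)^k},
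\qquad f_{k,D}=\sum_{\A}f_{k,D,\A}.
\]
Here $\A$ runs over the $\Gamma$-classes of positive definite integral forms of
discriminant $D$, primitive or not. These functions have poles at CM points of the
upper half-plane $\HH$. She showed that each of them differs by a cusp form from a
form with computable algebraic Fourier coefficients. Her proof compares Taylor
expansions at a pole. It rests on the theorem that the iterated non-holomorphic
derivatives of a modular form with algebraic coefficients are, at a CM point,
algebraic multiples of powers of the Chowla--Selberg period.

L\"obrich and Schwagenscheidt \cite{LS} gave another proof for the full sums
$f_{k,D}$ and their twists by genus characters. It uses the Bessel expansion of
$f_{k,D}$, an identity between Sali\'e and Kloosterman sums, and integral bases in
half-integral weight. It yields integrality as well, which we do not consider, but
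it does not separate the classes in a genus. Zhang \cite{Zh} treats closely related
forms using CM theory and the Borcherds--Shimura lift. In \cite{BF} and \cite{ALS},
residues of meromorphic modular forms are viewed as elements of a symmetric power
of the de Rham cohomology of an elliptic curve, and \cite{ALS} singles out those
that are eigenvectors of complex multiplication.

We show that the result follows, class by class, from the action of one Hecke
operator and linear algebra. Let $\z\in\HH$ be the root of a form in $\A$, and let
$w$ be the order of its stabilizer in $\Gamma/\{\pm1\}$. We put
\[
\Phi_\A=\begin{cases}E_4&\text{if }w=3,\\ E_6&\text{if }w=2,\\
E_4^3-j(\z)\Delta&\text{if }w=1,\end{cases}
\qquad\qquad \Phi_D=\prod_\A\Phi_\A .
\]
The form $\Phi_\A$ has weight $12/w$, and its zeros in $\HH$ are the points of
$\Gamma\z$. We write $\kappa(D)$ for the weight of $\Phi_D$; for a fundamental
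discriminant of class number $h(D)$ it is $12h(D)/w$. Let
$H=\Q(\sqrt D,j(\mathcal O_D))$, where $\mathcal O_D$ is the order of
discriminant $D$. For a field $K\subseteq\C$, let $S^K_n(\Gamma)$ be the space of
cusp forms of weight $n$ with Fourier coefficients in $K$.

\begin{thmI}
For all $k\geq2$, all discriminants $D<0$ and all classes $\A$,
\begin{align*}
\Phi_\A^k\,f_{k,D,\A}&\in|D|^{-k/2}\,S^H_{(12/w+2)k}(\Gamma)
   +S^\C_{2k}(\Gamma)\,\Phi_\A^k,\\
\Phi_D^k\,f_{k,D}&\in|D|^{-k/2}\,S^H_{(\kappa(D)+2)k}(\Gamma)
   +S^\C_{2k}(\Gamma)\,\Phi_D^k.
\end{align*}
In both cases one can compute the first term of such a decomposition.
\end{thmI}

The cusp form can be removed with Hecke operators. For a finitely supported
sequence of integers $\ul=(\lambda_n)_{n\geq1}$ we put
$f_{k,D,\ul}=\sum_n\lambda_n\,f_{k,D}|T_n$, and we let $L$ be the least common
multiple of the $n$ with $\lambda_n\neq0$.

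\begin{thmII}
Suppose that there is a weakly holomorphic modular form
$g_{\ul}=\sum_n\lambda_nq^{-n}+O(1)$ of weight $2-2k$. Then
$|D|^{k/2}f_{k,D,\ul}$ has Fourier coefficients in $H$, and
\[
\Phi_{DL^2}^k\,f_{k,D,\ul}\in|D|^{-k/2}\,S^H_{(\kappa(DL^2)+2)k}(\Gamma).
\]
\end{thmII}

These are the theorems of \cite{Be} with two corrections. The statements there
have no factor $|D|^{-k/2}$, and the second has $\Phi_D$ in place of
$\Phi_{DL^2}$. Remark \ref{rk:corrections} shows that each correction is necessary
whenever it changes the statement. The proof also gives smaller fields: $H$ can
be replaced by $\Q(j(\z))$ for one class and by $\Q$ for the full sum.

The idea is as follows. A Hecke operator moves the poles of a modular form, but
some of its matrices may fix a given pole $\z$. These act as rotations around
$\z$. At a CM point we can arrange that one of them has infinite order, and then
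the only invariant principal parts are the multiples of $(az^2+bz+c)^{-k}$.

The use of an integral matrix fixing $\z$ is classical: this is how algebraicity
at CM points is proved for $j$ and $E_2^*$ in \cite[\S6]{Z08}. Formula
\eqref{eq:local} below is a local version of the action of Hecke operators on
Petersson's elliptic Poincar\'e series, computed by Bringmann, Kane and Mertens
\cite[Proposition 3.1]{BKM}. Our eigenvector is an elementary counterpart of the
CM eigenvectors of \cite{ALS}. The expansion in powers of $j-j(\z)$ is taken from
\cite{Be} and \cite{Zh}. What we add is the observation that one Hecke eigenvalue
determines the principal part, and with it the field of definition.

Section 2 establishes this property of the eigenvalue, and Section 3 deduces the
theorems. The appendix carries out the computation in a few cases.

\section{Convergence and Hecke operators}

Meromorphic modular forms are for $\Gamma$ and are assumed to be meromorphic at
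infinity. Their Fourier expansions $F=\sum c_m(F)q^m$, with $q=e^{2\pi iz}$, are
taken for large $\Im z$. In weight $2k$, a real matrix $M$ of positive determinant
acts by $(F|M)(z)=M'(z)^kF(Mz)$, where $M'$ is the derivative of $z\mapsto Mz$.
If $\M_n$ is the set of integral matrices of determinant $n$, then
\begin{equation}\label{eq:hecke}
F|T_n=n^{k-1}\sum_{M\in\Gamma\backslash\M_n}F|M,\qquad
c_m(F|T_n)=\sum_{d\mid(m,n)}d^{2k-1}c_{mn/d^2}(F).
\end{equation}
The second formula comes from the representatives
$\left(\begin{smallmatrix}\alpha&\beta\\0&d\end{smallmatrix}\right)$ with
$\alpha d=n$ and $0\leq\beta<d$, exactly as for holomorphic forms
\cite[\S4.1]{Z08}. It also holds in weight $0$.

We identify a form $Q=[a,b,c]$ with the polynomial $Q(z)=az^2+bz+c$. The first
proposition is standard, and we include a proof for completeness.

\begin{prop}\label{prop:conv}
The function $f_{k,D,\A}$ is a meromorphic modular form of weight $2k$ which
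vanishes at infinity. If $Q\in\A$ has root $\z\in\HH$, then $f_{k,D,\A}$ is
holomorphic outside $\Gamma\z$, and $f_{k,D,\A}-\pi^{-k}Q^{-k}$ is holomorphic
at $\z$.
\end{prop}

\begin{proof}
Fix $Q_0\in\A$ and split $\A$ into orbits under $z\mapsto z+1$. The orbit of
$Q_0\circ\gamma$ depends only on the first column $(u,v)$ of $\gamma\in\Gamma$,
and its forms have leading coefficient $a=Q_0(u,v)$. So the sum of $a^{-k}$ over
the orbits is at most $\sum_{(u,v)\neq(0,0)}Q_0(u,v)^{-k}<\infty$.

If $y=\Im z\geq\sqrt{|D|}/a$, then $Q(z)=a(z+\frac b{2a})^2+\frac{|D|}{4a}$ has
modulus at least $\frac{3a}4|z+\frac b{2a}|^2$. Hence
\[
\sum_{n\in\Z}|Q(z+n)|^{-k}\leq2\Big(\frac4{3a}\Big)^k\sum_{n\geq0}(n^2+y^2)^{-k}.
\]
On a compact subset of $\HH$ this bound applies to all but finitely many orbits,
and in each remaining orbit the terms are $O(n^{-2k})$ for large $|n|$. Thus the
series converges absolutely and uniformly there, once the finitely many terms with
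a pole in that set are removed. For $y\geq\sqrt{|D|}$ the bound applies to every
orbit, so the sum tends to $0$ as $y\to\infty$. Modularity follows from
$Q^{-k}|\gamma=(Q\circ\gamma)^{-k}$. Finally, $Q$ is the only form in $\A$ that
vanishes at $\z$.
\end{proof}

From now on we fix $Q=[a,b,c]\in\A$, with root $\z=(-b+\sqrt D)/2a\in\HH$. We
write $F\equiv\widetilde F$ if $F-\widetilde F$ is holomorphic at $\z$. We put
\[
N=1-4D,\qquad F|T=N^{1-k}F|T_N=\sum_{M\in\Gamma\backslash\M_N}F|M,
\]
and we let $r$ be the number of cosets $\Gamma M\subset\M_N$ with
$M\z\in\Gamma\z$.

\begin{prop}\label{prop:eigen}
Let $F$ be a meromorphic modular form of weight $2k$ with no poles in $\HH$
outside $\Gamma\z$. Then $F|T\equiv rF$ if and only if $F\equiv C\,Q^{-k}$ for
some $C\in\C$.
\end{prop}

\begin{proof}
The $r$ cosets have representatives $M_1,\dots,M_r$ fixing $\z$, and the other
cosets contribute functions holomorphic at $\z$. Each $M_i$ also fixes $\bar\z$
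and preserves $\HH$. It is therefore a rotation in the coordinate
$X=(z-\z)/(z-\bar\z)$:
\[
X(M_iz)=\mu_iX(z),\qquad \mu_i=M_i'(\z),\qquad|\mu_i|=1.
\]
Since $X'/X=\sqrt D/Q$, taking logarithmic derivatives gives $Q^{-k}|M_i=Q^{-k}$.
If we expand $F=Q^{-k}\sum_n\alpha_nX^n$ around $\z$, we obtain
\begin{equation}\label{eq:local}
F|T-rF\;\equiv\;Q^{-k}\sum_n(\mu_1^n+\dots+\mu_r^n-r)\,\alpha_nX^n.
\end{equation}
The following matrix has determinant $N$ and fixes $\z$, so we may take
\[
M_1=\begin{pmatrix}1-2b&-4c\\4a&1+2b\end{pmatrix},\qquad
\mu_1=\frac{1-2\sqrt D}{1+2\sqrt D}.
\]
As $N\geq13$, the rational number $\mu_1+\bar\mu_1=4/N-2$ is not an integer, so
$\mu_1$ is not a root of unity. A sum of $r$ numbers of modulus $1$ equals $r$
only if all of them equal $1$. Hence the bracket in \eqref{eq:local} vanishes
exactly for $n=0$.

Since $Q^{-k}X^n$ has order $n-k$ at $\z$, it follows that $F|T\equiv rF$ if and
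only if $\alpha_n=0$ for all $n<k$ with $n\neq0$. This is the asserted condition,
with $C=\alpha_0$.
\end{proof}

\section{Algebraicity of the Fourier coefficients}

We first recall how modular forms are written in terms of $j$. Let
$2k=4\delta+6\epsilon+12\ell$ with $\delta\in\{0,1,2\}$, $\epsilon\in\{0,1\}$
and $\ell\geq0$, and put $G=E_4^\delta E_6^\epsilon\Delta^\ell$. Every meromorphic
modular form of weight $2k$ is $G\,R(j)$ for a unique $R\in\C(Y)$. For example,
$j'/2\pi i=-E_4^2E_6/\Delta$ gives
\begin{equation}\label{eq:U}
\Big(\frac{j'}{2\pi i}\Big)^k=G\,U(j),\qquad
U(Y)=(-1)^k\,Y^{(2k-\delta)/3}\,(Y-1728)^{(k-\epsilon)/2}.
\end{equation}
At every $\tau\in\HH$ the order of $G$ is smaller than that of $j-j(\tau)$. So
$G\,R(j)$ is holomorphic at $\tau$ if and only if $R$ is regular at $j(\tau)$.
In particular, if $G\,R(j)$ is holomorphic on $\HH$, then $R$ is a polynomial.
Because $Gj^n=q^{\ell-n}+\cdots$ has integer coefficients, the coefficients of this
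polynomial are computable integral combinations of finitely many Fourier
coefficients of $G\,R(j)$. The same holds in weight $0$, with $G=1$.

We put
\[
J=j(\z),\qquad K=\Q(J),\qquad s=\lceil k/w\rceil,\qquad
F_m=\frac{G}{(j-J)^m}\quad(1\leq m\leq s).
\]
The forms $F_m$ have Fourier coefficients in $K$ and vanish at infinity.

\begin{theorem}\label{thm:class}
There are $x_1,\dots,x_s\in K$ and $\psi\in S^\C_{2k}(\Gamma)$ such that
\begin{equation}\label{eq:decomp}
|D|^{k/2}f_{k,D,\A}=x_1F_1+\dots+x_sF_s+\psi.
\end{equation}
The $x_m$ can be computed from $J$ by finitely many operations in the field $K$.
\end{theorem}

\begin{proof}
Write $f=|D|^{k/2}f_{k,D,\A}=G\,R(j)$. By Proposition \ref{prop:conv}, the only
finite pole of $R$ is $J$. Its order is $s$, since at $\z$ the functions $f$ and
$j-J$ have orders $-k$ and $w$, while the order of $G$ lies in $[0,w)$. The partial
fraction decomposition of $R$ gives \eqref{eq:decomp} with $x=(x_m)\in\C^s$,
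$x_s\neq0$ and $\psi$ holomorphic on $\HH$. As $f$ and the $F_m$ vanish at
infinity, $\psi$ is a cusp form. It remains to determine $x$.

\smallskip
\emph{The last coordinate.} As $z\to\z$ we have $Q(z)\sim i\sqrt{|D|}\,(z-\z)$
and $j'/(j-J)\sim w/(z-\z)$. By \eqref{eq:U},
\[
x_sF_s\;\sim\;f\;\sim\;\frac1{(\pi i(z-\z))^k}\;\sim\;
\Big(\frac2w\Big)^k\frac{G\,U(j)}{(j-J)^k}.
\]
Since $U\in\Z[Y]$, this gives
\begin{equation}\label{eq:top}
x_s=\Big(\frac2w\Big)^k\lim_{Y\to J}\frac{U(Y)}{(Y-J)^{k-s}}\;\in K.
\end{equation}

\emph{The Hecke matrix.} For $\nu\geq1$, the modular function
$\sum_{M\in\Gamma\backslash\M_N}j(Mz)^\nu$ is holomorphic on $\HH$ and has
rational Fourier coefficients by \eqref{eq:hecke}, so it lies in $\Q[j]$. Newton's
identities then give the classical modular equation
\[
\prod_{M\in\Gamma\backslash\M_N}\big(j(Mz)-J\big)=P(j(z)),
\]
with a computable non-zero $P\in K[Y]$. The form $P(j)^m\cdot(F_m|T)$ is
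holomorphic on $\HH$, and its Fourier coefficients lie in $K$ by \eqref{eq:hecke}.
So it equals $G\,A_m(j)$ with a computable $A_m\in K[Y]$. Taking the principal
part of $A_m/P^m$ at $Y=J$, we find
\[
F_m|T\equiv\sum_{n=1}^mb_{nm}F_n,\qquad b_{nm}\in K.
\]
No term with $n>m$ occurs, because no $F_m|M$ has a pole of higher order than
$F_m$. Let $B=(b_{nm})$ be the resulting upper triangular $s\times s$ matrix.

\smallskip
\emph{The eigenvector.} The $F_m$ have poles of distinct orders at $\z$, so they
are linearly independent modulo functions holomorphic at $\z$. For $v\in\C^s$,
Proposition \ref{prop:eigen} therefore says that $Bv=rv$ if and only if
$\sum v_mF_m\equiv C\,Q^{-k}$ for some $C$. But
$\sum x_mF_m\equiv|D|^{k/2}\pi^{-k}Q^{-k}$ by Proposition \ref{prop:conv}. Hence
\[
\ker(B-r)=\C\,x .
\]
The last row of $Bx=rx$ shows that $r=b_{ss}$. Thus $x$ is the unique solution of
the linear system formed by $Bx=b_{ss}x$ and \eqref{eq:top}. This system has
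computable coefficients in $K$, so $x$ lies in $K^s$ and is computable.
\end{proof}

So far we have used nothing from the theory of complex multiplication. To state
the result in terms of $H$, we recall two classical facts \cite[\S\S9, 11, 13]{Cox}.
First, the values $j(\z)$ for the primitive classes of a given discriminant are the
roots of a computable polynomial in $\Z[Y]$. So $K$ is an explicit number field,
and every $\Phi_D$ has rational Fourier coefficients. Second, $H$ is the ring class
field of $\mathcal O_D$, and it contains $j(\z)$ for every class of discriminant
$D$, primitive or not. So $K\subseteq H$.

\begin{proof}[Proof of Theorem I]
Let $F_\A=\sum x_mF_m$ be as in \eqref{eq:decomp}. This form has computable
coefficients in $K$ and vanishes at infinity. Its poles have order $k$ and lie in
$\Gamma\z$, where $\Phi_\A$ vanishes. Hence
$\Phi_\A^kF_\A\in S^K_{(12/w+2)k}(\Gamma)$ and
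$\Phi_D^kF_\A\in S^H_{(\kappa(D)+2)k}(\Gamma)$. The first assertion is
\eqref{eq:decomp} multiplied by $|D|^{-k/2}\Phi_\A^k$. The second is
\eqref{eq:decomp} multiplied by $|D|^{-k/2}\Phi_D^k$ and summed over $\A$.
\end{proof}

\begin{proof}[Proof of Theorem II]
Here we argue as in \cite{Be}. Write $|D|^{k/2}f_{k,D}=F+\psi$, where
$F=\sum_\A F_\A$ and $\psi$ is a cusp form. For $m\geq1$, the product
$g_{\ul}\cdot(\psi|T_m)$ is weakly holomorphic of weight $2$, so its constant term
vanishes by the residue theorem. By the symmetry of \eqref{eq:hecke} in $m$
and~$n$,
\[
0=\sum_n\lambda_n\,c_n(\psi|T_m)=c_m\Big(\sum_n\lambda_n\,\psi|T_n\Big).
\]
Hence $|D|^{k/2}f_{k,D,\ul}=\sum_n\lambda_n\,F|T_n$, which has coefficients in $H$
and vanishes at infinity.

Let $n\mid L$ and $M\in\M_n$. The poles of $f_{k,D}|M$ have order $k$ and are roots
of forms $(L/n)\,Q\circ M$ with $Q$ of discriminant $D$. These forms have
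discriminant $DL^2$, so $\Phi_{DL^2}^k$ cancels all the poles of $f_{k,D,\ul}$.
Since $\Phi_{DL^2}$ has rational coefficients, the theorem follows.
\end{proof}

\begin{rk}
For fixed $k$ and $D$, the vector $x$ is obtained from $J$ by field operations and
tests for equality. (The value of $w$ depends only on whether $J$ is $0$, $1728$ or
neither.) So conjugating $J$ conjugates $x$. The Galois group of $\Q$ permutes the
values $J$ of the classes $\A$, and hence $\sum_\A F_\A$ has rational coefficients.
For $f_{k,D}$ and $f_{k,D,\ul}$ we may thus replace $H$ by $\Q$, in agreement with
\cite[Theorem 1.1]{LS}.
\end{rk}

\begin{rk}\label{rk:corrections}
We justify the two corrections to the statements of \cite{Be}.

(i) If $k$ is even or $i\in H$, then $|D|^{-k/2}\in H$ and this factor can be
dropped. In all other cases Theorem I is false without it. Indeed, let $(f,\Phi)$
be either of the two pairs in the theorem, and suppose that
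\[
\Phi^kf=A+\psi\,\Phi^k=|D|^{-k/2}\widetilde A+\widetilde\psi\,\Phi^k,
\]
where $A,\widetilde A$ have coefficients in $H$ and $\psi,\widetilde\psi$ are cusp
forms. Then $A-|D|^{-k/2}\widetilde A$ lies in $S^\C_{2k}(\Gamma)\Phi^k$, a space
which has a basis with coefficients in $H$. As $1$ and $|D|^{-k/2}$ are linearly
independent over $H$, the form $A$ lies in that space too. Then $f$ has no poles,
which is absurd. Likewise, a non-zero $q$-series cannot have its coefficients both
in $H$ and in $|D|^{-k/2}H$, so the factor is needed in Theorem II. It is visible
in the table of \cite[\S4]{Be}, where $H=\Q(\sqrt{-3})$ and the entries for odd $k$
contain $\sqrt3$.

(ii) Suppose that $L>1$, and let $n>1$ be the largest index with $\lambda_n\neq0$.
Let $\z_0\in\HH$ be the root of a form $[1,b,c]$ of discriminant $D$. The poles of
$f_{k,D}$, which are the zeros of $\Phi_D$, have imaginary part at most $\Im\z_0$,
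with equality only on $\z_0+\Z$. Among the functions $f_{k,D}((\alpha z+\beta)/d)$
with $1\leq\alpha d\leq n$ and $0\leq\beta<d$, only $f_{k,D}(z/n)$ is therefore
singular at $z=n\z_0$. Since $\Phi_D(n\z_0)\neq0$, the product
$\Phi_D^k\,f_{k,D,\ul}$ has a pole there and is not a cusp form.
\end{rk}

\section{Appendix: Worked examples}

In the examples below $S^\C_{2k}(\Gamma)=0$, so \eqref{eq:decomp} has no cuspidal
term.

If $k\leq w$, then $s=1$ and \eqref{eq:top} is the whole computation. It gives
\[
f_{2,-3}=-256\,\frac{\Delta}{E_4^2},\qquad
f_{3,-3}=\frac{512}{3\sqrt3}\,\frac{E_6\Delta}{E_4^3},\qquad
f_{2,-4}=432\,\frac{E_4\Delta}{E_6^2}.
\]
After a change of normalization these are the formulas of \cite[\S1]{LS}.

Now let $k=2$ and $D=-7$. There is one class, that of $[1,1,2]$, and we have
$J=-3375$, $G=E_4$ and $s=2$. The choice $N=1-4D$ served only to provide a rotation
of infinite order around $\z$. Here
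$\left(\begin{smallmatrix}0&-2\\1&1\end{smallmatrix}\right)$ is such a rotation,
since $\mu+\bar\mu=-3/2$. We may therefore use $N=2$ and $T=\frac12T_2$. Then
$P=\pm(Y-J)^2(Y-\widetilde J)$ with $\widetilde J=255^3$, and
\begin{align*}
F_1|T_2&=-3F_1-\frac{3876\,E_4}{j-\widetilde J},\\
F_2|T_2&=-\frac{133}{91125}F_1+4F_2
 +\frac{91258}{91125}\cdot\frac{E_4}{j-\widetilde J}
 +\frac{31924674\,E_4}{(j-\widetilde J)^2}.
\end{align*}
So $r=2$, and the equation $Bx=2x$ reads $-3x_1-\frac{133}{91125}x_2=4x_1$. By
\eqref{eq:top} we have $x_2=4J(J-1728)=68890500$, whence $x_1=-14364$. Dividing by
$|D|=7$, we obtain
\[
f_{2,-7}=\frac{9841500\,E_4}{(j+3375)^2}-\frac{2052\,E_4}{j+3375}.
\]
Up to a constant, this is one of the magnetic modular forms of Pa\c{s}ol and
Zudilin \cite{PZ}.

\end{document}
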